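\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ram}{ram}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Saturation of monotone sequences and posets by crossing two partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2020, Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora showed that every sequence which is maximal without an increasing subsequence of length $k$ or a decreasing subsequence of length $l$ attains the Erd\H{o}s--Szekeres bound $(k-1)(l-1)$. We give a short, self-contained proof, based on the fact that an increasing curve and a decreasing curve must cross. The same argument gives a short proof of their saturation theorem for posets.
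\end{abstract}

\section{Introduction}

An extremal problem asks how large a structure avoiding some configuration can be. Its saturation version, which goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, asks how small such a structure can be if nothing can be added to it. Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora~\cite{DKMTWZ} studied this question for several Ramsey-type theorems. Their leading result is that for the theorem of Erd\H{o}s and Szekeres on monotone subsequences the two questions have the same answer. By a separate argument they obtained the same conclusion for chains and antichains in posets.

The purpose of this paper is to give a simpler proof of the theorem on sequences; the theorem on posets follows by the same method. Below we state the two results and describe their earlier proofs. The new proofs are in Sections~\ref{section:seq} and~\ref{section:poset}, and Section~\ref{section:general} records the two properties on which both depend. Throughout, $k$ and $l$ are positive integers, $[n]=\{1,\dots,n\}$, and the classes of a partition may be empty.

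\subsection*{Monotone point sets and sequences}

By a \emph{point set} we mean a finite subset of the plane whose points have distinct $x$-coordinates and distinct $y$-coordinates. It is \emph{increasing} (resp.\ \emph{decreasing}) if every two of its points span a line of positive (resp.\ negative) slope. A sequence $a_1,\dots,a_n$ of distinct reals gives the point set $\{(t,a_t):t\in[n]\}$, and inserting a new number anywhere in the sequence corresponds to adding a point. We may therefore work with point sets only.

Call a point set \emph{$(k,l)$-free} if it has no increasing subset of size $k$ and no decreasing subset of size $l$. Call it \emph{$(k,l)$-saturated} if it is maximal under inclusion among the $(k,l)$-free point sets. Write $\sat_{\cS}(k,l)$ and $\ram_{\cS}(k,l)$ for the smallest and the largest size of a $(k,l)$-saturated point set. Erd\H{o}s and Szekeres~\cite{ES} determined the second of these numbers, and Dam\'asdi \emph{et al.}\ determined the first.

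\begin{theorem}[{\cite[Theorem 5]{DKMTWZ}}]\label{thm:seq}
For all $k,l\ge1$,
\[\sat_{\cS}(k,l)=(k-1)(l-1)=\ram_{\cS}(k,l).\]
\end{theorem}

We know of two earlier proofs. Both start from the labeling of Seidenberg~\cite{Seidenberg}, which assigns to each term the lengths of the longest increasing and decreasing subsequences ending there, and both insert a term corresponding to an unused label. The original proof~\cite[Section~4]{DKMTWZ} stores the positions and the values of the terms in two partially filled matrices indexed by the labels. It shows that both matrices are monotone, fills an empty cell of each while keeping them monotone, and reads off a longer sequence. The proof of Dam\'asdi, Dong, Scheucher and Zeng~\cite[Section~2]{DDSZ} views the sequence as a two-colored ordered graph and inserts a vertex with a minimal unused label. It verifies that no old label changes, and then shows by a case analysis that the new edges can be colored transitively, so that the graph again comes from a sequence.

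We also start from Seidenberg's labeling, but we keep only the two partitions into monotone sets that it provides. As in the last step of~\cite[Section~4]{DKMTWZ}, such partitions certify that a set is $(k,l)$-free. The new observation is that \emph{any} two disjoint classes, one from each partition, can be extended by a common point: draw a curve through each and see where the curves cross. The position of this point relative to the other classes is irrelevant. Hence there are no monotone matrices to complete, no labels to preserve and no transitivity to restore. Drawing monotone curves through the classes is itself an old idea, familiar from Viennot's shadow lines~\cite{Viennot}.

\subsection*{Posets}

A finite poset is \emph{$(k,l)$-free} if it has no chain of size $k$ and no antichain of size $l$. An \emph{extension} of a poset is obtained by adding at least one element without changing the order among the old elements. A $(k,l)$-free poset is \emph{$(k,l)$-saturated} if it has no $(k,l)$-free extension, and $\sat_{\cP}(k,l)$ and $\ram_{\cP}(k,l)$ are the smallest and the largest size of such a poset.

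\begin{theorem}[{\cite[Theorem 4]{DKMTWZ}}]\label{thm:poset}
For all $k,l\ge1$,
\[\sat_{\cP}(k,l)=(k-1)(l-1)=\ram_{\cP}(k,l).\]
\end{theorem}

Like the original proof, ours uses Dilworth's theorem~\cite{Dilworth}, which says that a finite poset with no antichain of size $l$ can be partitioned into $l-1$ chains. In~\cite{DKMTWZ} an element is inserted into one of these chains, and exchange arguments show that for a suitable position no chain of size $k$ arises. Keeping a partition into antichains as well makes the exchange arguments unnecessary.

\section{Saturation of monotone point sets and sequences}\label{section:seq}

\begin{lemma}\label{lem:cross}
Let $I$ and $D$ be disjoint subsets of a point set $P$, with $I$ increasing and $D$ decreasing. Then there is a point $p$, sharing neither coordinate with any point of $P$, such that $I\cup\{p\}$ is increasing and $D\cup\{p\}$ is decreasing.
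\end{lemma}

\begin{proof}
Join the consecutive points of $I$ by segments and attach a ray of slope $1$ at each end (if $I$ is empty, take any line of slope $1$). Do the same for $D$, with slope $-1$. The first curve is below the second far to the left and above it far to the right, so they meet at some point $q$.

It remains to move $q$ into general position. Since $I\cap D=\emptyset$, we may assume by symmetry that $q\notin I$. The lines joining $q$ to the points of $I$ have positive slope, so $I\cup\{p\}$ is increasing for all $p$ in some open disc $B$ around $q$. Pick a point $q'\in B\setminus D$ on the second curve. In the same way, $D\cup\{p\}$ is decreasing for all $p$ in some open disc $B'\subseteq B$ around $q'$. Take any $p\in B'$ off the finitely many horizontal and vertical lines through the points of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Let $P$ be a $(k,l)$-free point set. For $i\in[k-1]$, let $D_i$ consist of those $u\in P$ for which the largest increasing subset of $P$ with rightmost point $u$ has size $i$. A point of $P$ above and to the right of $u$ extends such a subset, so it is not in $D_i$. Thus $D_1,\dots,D_{k-1}$ partition $P$ into decreasing sets. Symmetrically, $P$ has a partition into increasing sets $I_1,\dots,I_{l-1}$. An increasing set and a decreasing set share at most one point, so
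\begin{equation}\label{eq:count}
|P|=\sum_{i=1}^{k-1}\sum_{j=1}^{l-1}|D_i\cap I_j|\le (k-1)(l-1).
\end{equation}

If the inequality is strict, then some $D_i$ and $I_j$ are disjoint. Add the point $p$ given by Lemma~\ref{lem:cross} to both of them (see Figure~\ref{fig:cross}). The point set $P\cup\{p\}$ is still a union of $k-1$ decreasing sets, so it has no increasing subset of size $k$. It is also still a union of $l-1$ increasing sets, so it has no decreasing subset of size $l$. Hence $P$ is not saturated.

Therefore every saturated point set has exactly $(k-1)(l-1)$ points. Such sets exist, since we can start from the empty set and add points until equality holds in~\eqref{eq:count}.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.45]
\draw[gray] (-5.2,1.6)--(3.2,4.4) node[right,black] {$I_1$};
\draw[very thick] (-4.2,-1.4)--(4.2,1.4) node[right] {$I_2$};
\draw[gray] (-3.2,-4.4)--(5.2,-1.6) node[right,black] {$I_3$};
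\draw[gray] (-4.4,3.2)--(-1.6,-5.2) node[below,black] {$D_1$};
\draw[very thick] (-1.4,4.2)--(1.4,-4.2) node[below] {$D_2$};
\draw[gray] (1.6,5.2)--(4.4,-3.2) node[below,black] {$D_3$};
\foreach \x/\y in {-4/2,-3/-1,-2/-4,-1/3,1/-3,2/4,3/1,4/-2}
  \fill (\x,\y) circle (0.2);
\draw[thick,fill=white] (0,0) circle (0.24);
\node at (0.5,0.85) {$p$};
\end{tikzpicture}
\caption{The sequence $7,4,1,8,2,9,6,3$ with $k=l=4$. The classes $D_2=(8,2)$ and $I_2=(4,6)$ are disjoint, and their crossing inserts the number $5$ after the $8$.}
\label{fig:cross}
\end{figure}

\section{Posets}\label{section:poset}

The only new ingredient needed is a counterpart of Lemma~\ref{lem:cross}.

\begin{lemma}\label{lem:poset}
Let $C$ be a chain and $A$ an antichain in a finite poset $P$, with $C\cap A=\emptyset$. Then $P$ has an extension by one element $p$ in which $C\cup\{p\}$ is a chain and $A\cup\{p\}$ is an antichain.
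\end{lemma}

\begin{proof}
The elements of $C$ lying strictly below some element of $A$ form an initial segment $C^-$ of $C$. Let
\[L=\{x\in P: x\le c\text{ for some }c\in C^-\},\qquad
U=\{y\in P: y\ge c\text{ for some }c\in C\setminus C^-\}.\]
Then $L$ is a downset, $U$ is an upset, and $x<y$ for all $x\in L$ and $y\in U$. So we obtain an extension of $P$ by placing $p$ above $L$ and below $U$ and making it incomparable to everything else. As $C\subseteq L\cup U$, the set $C\cup\{p\}$ is a chain.

Let $a\in A$. If $a\in L$, then $a$ is strictly below an element of $A$, which is impossible. If $a\in U$, then $c\le a$ for some $c\in C\setminus C^-$. Here $c\ne a$ by disjointness, which contradicts the definition of $C^-$. Thus $A\cup\{p\}$ is an antichain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Let $P$ be a $(k,l)$-free poset. Following Mirsky~\cite{Mirsky}, group the elements $u$ by the size of the largest chain with top element $u$. This partitions $P$ into $k-1$ antichains. By Dilworth's theorem, $P$ also has a partition into $l-1$ chains. A chain and an antichain share at most one element, so $|P|\le(k-1)(l-1)$.

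If the inequality is strict, then one of the chains is disjoint from one of the antichains, and Lemma~\ref{lem:poset} adds an element to both. The new poset is still a union of $k-1$ antichains and a union of $l-1$ chains, so it is $(k,l)$-free. Hence every saturated poset has exactly $(k-1)(l-1)$ elements, and one is reached by adding elements to the empty poset.
\end{proof}

\section{General treatment of the two proofs}\label{section:general}

Join two points when they form an increasing pair, and join two elements of a poset when they are comparable. As noted in~\cite[Section~7]{DKMTWZ}, both theorems then concern a family $\cF$ of finite graphs. A member of $\cF$ is \emph{$(k,l)$-free} if it has no clique of size $k$ and no independent set of size $l$. It is \emph{$(k,l)$-saturated} if, in addition, it is not a proper induced subgraph of a $(k,l)$-free member of $\cF$. The argument of the previous two sections gives the following, with no change.

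\begin{obs}\label{obs:general}
Every $(k,l)$-saturated member of $\cF$ has exactly $(k-1)(l-1)$ vertices, provided that each $(k,l)$-free $G\in\cF$ has these two properties.
\begin{itemize}
\item[(a)] The vertex set of $G$ can be partitioned into $k-1$ independent sets, and also into $l-1$ cliques.
\item[(b)] Whenever a clique $C$ and an independent set $A$ of $G$ are disjoint, one can add a vertex adjacent to all of $C$ and to none of $A$ so that the resulting graph is in $\cF$.
\end{itemize}
\end{obs}

Adding elements in order to make chains meet antichains, or cliques meet independent sets, has been studied for other purposes. See Grillet~\cite{Grillet} and Pouzet and Zaguia~\cite{PZ} for posets, and~\cite[Proposition~6.1]{BGM} for graphs. Here it is the combination with property~(a) that keeps the extension $(k,l)$-free. This property fails for the family of all graphs, as the $5$-cycle shows for $k=l=3$, so the results of~\cite{DKMTWZ} on arbitrary edge-colored graphs are not instances of Observation~\ref{obs:general}.

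\end{document}
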